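# AN INFINITE DIFFUSION COEFFICIENT FOR THE QUADRATIC MAP

Claude

*Autonomous unpublished manuscript*

**Abstract.** The area-preserving quadratic map, with parameter $K$, is the standard local model of a small island in a stochastic sea. Computations have long suggested that its trapping correlation function $C_\tau$ decays too slowly to be summed, so that the diffusion coefficient $D$ is infinite. We prove that this happens. There are intervals of $K$, accumulating at the birth of the island, in which $C_\tau\ge c/\tau$ for a dense set of $K$ and $D=\infty$ for a residual set. The slow decay comes from periodic orbits in 1:4 resonance whose separatrices reach infinity. The proof uses no ergodic hypothesis and no machine computation.

## 1. Introduction.

Estimates of transport in a Hamiltonian system usually rest on a diffusion coefficient, found by summing a correlation function. When islands are present, a chaotic orbit can linger near them and the sum is in doubt. Karney [1] reduced the problem for small islands to the quadratic map $Q$. His analytic results, obtained from a flow approximation near $K=0$, give decay as $\tau^{-5}$ or faster. At $K=0.1$ he measured a much slower decay, roughly $\tau^{-1}$, and suggested that $D$ might be infinite. He also observed that computation was unlikely to decide the matter.

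Later work supports the suggestion. Simulations [2, 3] and Markov tree models [4–6] give algebraic decay, and the current estimate is $C_\tau\sim\tau^{-0.57}$. These are not proofs. Algebraic decay has been proved for maps built to have a neutral fixed point [7–9], but we know of no proof that $D=\infty$ for $Q$ at any $K$.

Here we give such a proof, for a set of $K$ that is residual in a sequence of intervals. The mechanism is an unstable 1:4 resonance, near which the motion follows a quartic Hamiltonian. A disc of radius $r$ then holds orbits for a time $r^{-2}$, and the area argument of ref. 1 suggests $C_\tau\gtrsim1/\tau$. Such resonances are known in cubic Hénon maps and near homoclinic tangencies [10, 11]. The difficulty is global: the separatrices may be enclosed by invariant curves, and then they contribute nothing to $C_\tau$.

We therefore build a resonance with an open separatrix in a long product of quadratic maps, and then find that product inside $Q$ by repeated rescaling. Rescaling at a tangency to obtain a Hénon map is standard [11, 12]. Gonchenko, Turaev and Shilnikov [13] obtain arbitrary products by using an unlimited supply of parameters (see also ref. 14), and products of two maps are known to arise in reversible systems [15]. We have only the parameter $K$. We obtain the others one at a time from the reversibility of $Q$, keeping the connection to infinity at each step.

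Sections 2 and 3 give the definitions and state the results. Section 4 treats a single resonance, section 5 shows that $Q$ has one, and section 6 completes the proof. Section 7 says what is left open. The longer estimates are in four appendices.

## 2. The mapping and related chains.

The quadratic map is
$$Q:\qquad y_t=y_{t-1}+2(x_{t-1}^2-K),\qquad x_t=x_{t-1}+y_t .$$
For $K>0$ it has a saddle $O=(\sqrt K,0)$. With $u_t=2x_t+1$ and $\mu=4K-1$ it becomes
$$u_{t+1}+u_{t-1}=u_t^2-\mu .\tag{1}$$

We shall let the coefficients vary with time. A *chain* of period $m$ is a recurrence
$$e_tu_{t+1}+e_{t-1}u_{t-1}=u_t^2-\mu_t,\tag{2}$$
where $e_t\ne0$ and $\mu_t$ are real and $m$-periodic. Its map $(u_{-1},u_0)\mapsto(u_{m-1},u_m)$ preserves area. We call (1) the *uniform* chain. If $X$ is a chain, $X+s$ denotes the chain with every $\mu_t$ increased by $s$.

Any periodic recurrence
$$u_{t+1}=p_t(u_t)-b_tu_{t-1},\qquad \deg p_t=2,\qquad \prod_{t=1}^m b_t=1,\tag{3}$$
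can be written as a chain. Multiply the $t$th equation by $k_t$, where $k_{t-1}=k_tb_t$, to make the couplings symmetric. Then scale and translate each $u_t$ to normalize the quadratic and linear terms.

For such a recurrence there is an *escape radius* $R_0$ such that $|u_t|>\max(R_0,|u_{t-1}|)$ implies $|u_{t+1}|>2|u_t|$. An orbit unbounded in the future eventually meets this condition and tends to infinity. We say that it *escapes*. Escape is an open condition on the initial point and the coefficients.

## 3. The trapping statistics.

Let $E$ be the set of escaping points of $Q$. Let $B$ be a bounded open set containing all the bounded orbits, for example a large square. A *segment* is a maximal run of consecutive points of an escaping orbit inside $B$.

Write $m_\tau$ for the area of the set of points of $E$ whose iterates at times $0,\dots,\tau$ lie in $B$. Write $m_0f_t$ for the area of the set of first points of segments of length $t$. Segments with no first point occupy zero area, because the set of their last points has disjoint preimages in $B$. Hence $\sum tf_t=1$. The survival probability, correlation function and diffusion coefficient are
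$$P_t=\frac{\sum_{i>t}f_i}{\sum_i f_i},\qquad C_\tau=\frac{m_\tau}{m_0}=\sum_{t>\tau}(t-\tau)f_t,\qquad D=\tfrac12+\sum_{\tau\ge1}C_\tau=\tfrac12\sum_t t^2f_t .$$
The mean square displacement of the associated random walk is
$$S_t=t+2\sum_{\tau=1}^t(t-\tau)C_\tau .$$
These are the quantities of ref. 1. There they are measured along one reinjected orbit, which is assumed to sample area uniformly. Our definitions do not need that assumption.

The choice of $B$ matters little. Given another such set $B'$, compactness provides $\tau_0$ such that a point lies in $B$ whenever its iterates with $|t|\le\tau_0$ lie in $B'$. Thus $m_\tau(B)\ge m_{\tau+2\tau_0}(B')$, and the divergence of $D$ is independent of $B$.

Let $\mathcal T$ be the set of $K$ at which $O$ has both a transverse homoclinic orbit and a quadratic homoclinic tangency that unfolds with nonzero speed in $K$. We use a theorem of Duarte (Theorem A of ref. 16; see also Theorem 3 of ref. 17). It gives a sequence of intervals, converging to $K=0$, over which $O$ belongs to a horseshoe with persistent, generically unfolding quadratic tangencies. In each of these *Newhouse intervals*, $\mathcal T$ is dense.

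Our results are the following.

**(I)** *Every point of $\mathcal T$ is a limit of values of $K$ for which there is $c>0$ with*
$$P_t\ge c\,t^{-2},\qquad C_\tau\ge c\,\tau^{-1},\qquad S_t\ge c\,t\log t\qquad(t,\tau\ge1).\tag{4}$$

**(II)** *In any interval in which $\mathcal T$ is dense, and in particular in each Newhouse interval, $D=\infty$ and $S_t/t\to\infty$ for a residual set of $K$.*

A set is residual if it contains a countable intersection of open dense sets.

## 4. The results for a 1:4 point.

Let $F$ be an analytic map preserving a smooth area form. Let $z_*$ be a fixed point of $F^p$ at which $DF^p$ has trace zero, so that the multipliers are $\pm i$. The quadratic terms of $F^p$ are non-resonant and can be removed. With $z_*$ as origin, $G=F^{4p}$ therefore has the form
$$G(z)=z+V(z)+O(|z|^4),$$
with $V$ cubic. Area preservation gives $V=(H_y,-H_x)$ for a quartic form $H$. Since $G$ commutes with $F^p$, we have $H=r^4(A+A'\cos4\phi)$ in suitable polar coordinates.

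We call $z_*$ an *unstable 1:4 point* if $H$ takes both signs. The zero lines of $H$ are then simple, and $V$ points outward along half of them. Take one of these as the $x$ axis. A shear and a scaling give
$$H=x^3y+\alpha xy^3+\beta y^4.\tag{5}$$
Appendix A proves two facts, for $L$ large and $x_*$ small.

**(S1)** The points whose backward $G$-orbits stay in the cusp $0<x\le x_*$, $|y|\le Lx^2$ form the graph $W$ of a continuous function on $(0,x_*]$. These orbits tend to $z_*$. The graph varies continuously under $C^5$-small changes of $F$ that keep the trace zero.

**(S2)** For each compact arc of $W$ there is $c>0$ with the following property. If $z$ is on the arc and $|w-z|\le c/k^2$, then $|G^{-j}w-G^{-j}z|\le x(G^{-j}z)$ for $0\le j\le k$.

By the uniqueness in (S1), the germ of the separatrix $W$ does not depend on $L$ or on the coordinates. When $F$ is the map of a chain, we call $z_*$ *leaky* if one of its outward separatrices contains an escaping point. By (S1), leakiness persists under small changes of the chain that keep the trace zero.

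*A leaky point of $Q$ implies* (4). To see this, take an escaping point of $W$ very close to $z_*$. Take a neighborhood $U\subset E$ of it so small that no orbit visits $U$ twice. By (S2), the points within $c/k^2$ of a short arc of $W$ in $U$ have their first $4pk$ preimages under $Q$ close to the orbit of $z_*$, and hence in $B$.

These points fill an area of at least $c'/k^2$ in $U$. Sending each to the first point of its segment is one-to-one and preserves area. Therefore
$$\sum_{t>k}f_t\ge c''/k^2 .$$
This is the bound on $P_t$. Summing over $k\ge\tau$ gives the bound on $C_\tau$, and $S_t\ge t\sum_{\tau\le t/2}C_\tau$ gives the last.

## 5. The results for chains.

Leaky points occur at isolated parameter values, so we need a form of the property that survives perturbation. A family $F_s$, $s_1\le s\le s_2$, has a *crossing* if it has a continuous family of fixed points of some $F_s^p$ such that

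- the trace stays in $(-2,2)$ and has opposite signs at $s_1$ and $s_2$;
- the point is leaky whenever the trace is zero.

A chain $X$ has a crossing if the family $X+s$ has one on some interval. We show in this section that the uniform chain has a crossing.

### An unstable point.

Consider the recurrence
$$u_{t+1}+u_{t-1}=\alpha_tu_t+q_tu_t^2,$$
with $(\alpha_t,q_t)=(2,1)$ for even $t$ and $(1,-2)$ for odd $t$. Its map $F_0$ has trace zero at the origin.

Put $\mathcal Lv_t=v_{t+1}+v_{t-1}-\alpha_tv_t$, and expand a small solution as $\varepsilon\xi+\varepsilon^2\eta+\varepsilon^3\zeta+\cdots$. Then $\mathcal L\xi=0$, so $\xi_{t+4}=-\xi_t$. We may take $\eta$ to be the 4-periodic solution of $\mathcal L\eta=q\xi^2$, and then $\mathcal L\zeta=2q\xi\eta$.

The change in $(\zeta_{-1},\zeta_0)$ over eight steps is $V(\xi_{-1},\xi_0)$. Multiply the last equation by $\xi_t$ and sum over $0\le t\le7$. The left side telescopes to $xV_y-yV_x=-4H$, where $V_x,V_y$ are the components of $V$. Hence
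$$H=-\sum_{t=0}^3q_t\xi_t^2\eta_t .$$
Listing the values for $t=0,\dots,3$, we find
$$\xi=(1,1,0,-1),\qquad \eta=(-2,-\tfrac32,-\tfrac32,-\tfrac32),\qquad H=-4;$$
$$\xi=(1,2,1,0),\qquad \eta=(-\tfrac72,1,-\tfrac72,-7),\qquad H=15 .$$
The origin is thus an unstable 1:4 point of $F_0$.

### Opening the separatrix.

Write points as $(u,v)$, and follow a point of $W$ backward under $F_0$. Its $v$ coordinates tend to zero and are not all zero. Let $z_0$ be the earliest point of this orbit at which $|v|$ is greatest, and put $z_{-k}=F_0^{-k}z_0$. After scaling the plane, we can find $v_*<1<u_*$ such that
$$|v(z_{-k})|<v_*\quad(k\ge1),\qquad |v(z_0)|>1,\qquad |u(z_{-k})|<u_*\quad(k\ge0).$$

Let $h(u,v)=(v,v^2-bu)$ with $b>0$ small. It maps the complex polydisc $\Delta=\{|u|\le u_*,\,|v|\le v_*\}$ into itself. For real points near $z_0$, on the other hand, successive $v$ coordinates under $h$ increase in modulus and satisfy $|v_{i+1}|\ge(1-b)v_i^2$ for $i\ge1$. Thus $|v_n|\ge\exp(c\,2^n)$.

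Now define
$$h'(u,v)=\bigl(v,(v^2-u)/b\bigr),\qquad \iota_n(u,v)=\bigl(v,u+e^{-n^2}v^2\bigr),$$
$$F_n=F_0\circ\iota_n\circ h'^{\,n}\circ\iota_n\circ h^n .$$
This is the map of a recurrence (3), and hence of a chain.

If $\iota_n$ were the swap of $u$ and $v$, then $\iota_nh'^{\,n}\iota_n$ would equal $h^{-n}$. The error $O(e^{-n^2})$ is amplified by a factor that is only exponential in $n$ for points of $\Delta$. So $F_n\to F_0$ uniformly on $\Delta$. Also $F_n$ fixes the origin and has the same linear part there as $F_0$.

For large $n$ the origin is therefore an unstable 1:4 point of $F_n$. By (S1), an image of its separatrix contains a point close to $z_0$. The factor $h^n$ carries that point to $|v|\ge\exp(c\,2^n)$, while the escape radius of the recurrence is only $O(e^{n^2})$. The point escapes, so the origin is leaky.

### Making the trace change sign.

Call this chain $X$, with period $m$. The trace at a fixed point is a polynomial $T(u_1,\dots,u_m)$. It has degree one in each variable, and its leading term is $\prod(2u_t/e_t)$.

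Along the continuation of our fixed point in $X+s$, the trace does not vanish identically. Otherwise the complex algebraic set of pairs ($s$, fixed point of $X+s$ with $T=0$) would have an infinite projection on the $s$ axis. That projection would then omit only finitely many $s$. But for large $s$ every complex fixed point has $u_t^2=s+O(\sqrt s)$, so $|T|$ is large.

Choose a small $s_0>0$ at which the trace is nonzero, say positive. The polynomial $T$ is harmonic and non-constant, so it is negative at points arbitrarily near our fixed point. Each such point is fixed for a nearby chain $X'$, found by solving (2) for the $\mu_t$. Then $X'+s$ has a crossing on $[0,s_0]$.

### Transferring a crossing.

Suppose that a family $F_s$ of chain maps has a crossing. For each $n$, let $f_{n,s}$ be an iterate of the map of a chain depending continuously on $s$. Suppose that there are coordinates, defined on discs that exhaust the plane as $n\to\infty$, in which the following hold uniformly in $s$.

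**(a)** $f_{n,s}\to F_s$ with all derivatives, uniformly on compact sets.

**(b)** There is $R$ such that, for each compact set $Z$ and all large $n$, the following is true. If an arc starts at a periodic point of $f_{n,s}$, has all its backward images in $Z$, and contains no escaping point, then all its forward images lie in the disc of radius $R$.

In (b), escape refers to the chain defining $f_{n,s}$, not to the limit.

*Then $f_{n,s}$ has a crossing for large $n$.* Indeed, the periodic points of the crossing are nondegenerate, so by (a) they continue, and their traces converge. Suppose that for infinitely many $n$ there is a zero $s_n$ of the trace at which the point is not leaky. Pass to a subsequence with $s_n\to s$.

The limit point is leaky, so some fixed image of its separatrix leaves the disc of radius $R+1$. By (a) and (S1), the approximating points are unstable 1:4 points, and the same image of their separatrices leaves the disc of radius $R$. This contradicts (b).

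### Descent to the uniform chain.

Let $\mathcal S_k$ be the class of chains of period $2k$ with
$$e_t>0,\qquad e_{-t}=e_t,\qquad \mu_{1-t}=\mu_t .$$
Appendices B and C construct approximations satisfying (a) and (b) that prove three implications.

1. If a chain of period $m$ has a crossing, so does some chain in $\mathcal S_m$.
2. If a chain in $\mathcal S_{k+1}$ has a crossing, with $k\ge1$, so does some chain in $\mathcal S_k$.
3. If a chain in $\mathcal S_1$ has a crossing, so does the uniform chain.

Starting from $X'$ and applying these in turn, we conclude that the uniform chain has a crossing.

## 6. Application of the results.

Let $K_0\in\mathcal T$. Appendix D shows that return maps near the tangency, taken over intervals of $K$ that shrink to $K_0$, approximate the uniform chain with properties (a) and (b). They therefore have crossings. Hence $K_0$ is a limit of values of $K$ at which $Q$ has a leaky point. By section 4, this proves (I).

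For (II), take a compact interval in which $\mathcal T$ is dense, and use one set $B$ throughout it. The conditions defining $m_\tau$ are open in the initial point and $K$ together. By Fatou's lemma, $m_\tau$ is lower semicontinuous in $K$. So, for each integer $M$, the set
$$\Bigl\{K:\ \sum_\tau m_\tau(K)>M\Bigr\}$$
is open. It is dense because it contains the parameters found in (I). On the intersection of these sets $D=\infty$, and $S_t/t\ge\sum_{\tau\le t/2}C_\tau\to\infty$. This proves (II).

## 7. Discussion.

We have shown that the trapping statistics of $Q$ can have an infinite second moment, and that this is the rule, in the sense of category, in the Newhouse intervals. For these $K$ the correlation function is not $O(\tau^{-\alpha})$ for any $\alpha>1$. Since the intervals accumulate at $K=0$, the exponential decay given by the flow approximation cannot be the true asymptotic law throughout any interval $(0,K_1)$.

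The algebraic argument of section 5 shows that only countably many $K$ have a periodic point of trace zero. At most parameters in (II), therefore, no exact resonance is present. The divergence arises because $K$ is approximated extremely well by infinitely many resonant values.

The result has limits. A residual set may have measure zero, and we do not decide the case $K=0.1$. We give no estimate of the constant in (4), which our construction makes extremely small. Finally, (4) is a lower bound, and it falls short of the exponent $0.57$ found numerically. Proving that exponent would seem to require control of the orbits near the boundaries of the islands themselves.

## Appendix A. The separatrix.

The existence of separatrices at degenerate points is classical [18]. We give a direct proof because we need (S2) as well. By (5), the map $G^{-1}$ acts in the cusp as
$$\bar x=x-x^3+O(x^4),\qquad \bar y=y+3x^2y+O(x^4),$$
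with constants independent of $L$ if $L^2x_*\le1$. In a full neighborhood of the origin,
$$DG^{-1}=I+3x^2\,\mathrm{diag}(-1,1)+O(|z||y|+|z|^3).\tag{A1}$$

On the upper edge of the cusp, $\bar y-L\bar x^2=5Lx^4+O(x^4)>0$ for large $L$. So the upper edge is mapped above the cusp, and likewise the lower edge below it. On a vertical section, the points that first leave above and those that first leave below form disjoint nonempty open sets. Some point therefore never leaves.

By (A1), if two points of the cusp have $|\Delta y|\ge|\Delta x|$, then $G^{-1}$ preserves this inequality and increases $|\Delta y|$. Orbits that stay in the cusp tend to the origin, so each section contains only one. Staying in the cusp is a closed condition, and $L$ and $x_*$ can be chosen uniformly for nearby maps. Uniqueness then gives continuity in $x$ and in the map. This proves (S1).

For (S2), let $x_j$ be the abscissa of $G^{-j}z$. Then $x_j\asymp(j+1)^{-1/2}$, uniformly on the arc. Put $d_j=|G^{-j}w-G^{-j}z|$. As long as $d_j\le x_j$, (A1) gives
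$$d_{j+1}\le d_j\bigl(1+3x_j^2+Cx_j^3+Cx_jd_j\bigr).$$
Since $x_{j+1}^3=x_j^3(1-3x_j^2+O(x_j^3))$, the quantity $q_j=x_j^3d_j$ satisfies
$$q_{j+1}\le q_j\bigl(1+Cx_j^3+Cq_jx_j^{-2}\bigr).$$
Now $\sum x_j^3<\infty$ and $\sum_{j<k}x_j^{-2}=O(k^2)$. If $d_0\le c/k^2$ with $c$ small, induction gives $q_j\le C'd_0$ for $j\le k$. At each step the condition $d_j\le x_j$ is preserved, because $x_j^{-4}=O(k^2)$.

## Appendix B. Folds in a nearly uniform chain.

Consider chains with $e_t$ close to 1 and $\mu_t$ close to a number $\mu\in[5.5,6]$. We describe orbits by symbols and solve for them by contraction, as in ref. 19.

An *itinerary* assigns to each time a symbol $+$, $-$ or $\bullet$, the last being called a *fold*. Runs of $+$ must have length at least two, and runs of $-$ length at most two. Each fold must occur in the context ${+}{+}{+}{-}\,\bullet\,{-}{+}{+}{+}$.

Each time is given an interval $I_t$. The last column below is the range obtained when the two neighbors lie in their intervals.

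| Symbol | $I_t$ | $\mu+u_{t-1}+u_{t+1}$ |
|---|---|---|
| $+$ between two $+$ | $[2,4]$ | $[9.5,14]$ |
| $+$ next to a $-$ | $[2,2.9]$ | $[4.05,8]$ |
| $-$ | $[-3.45,-2]$ | $[4.05,11.8]$ |
| $\bullet$ | $[-1.5,1.5]$ | at most $2$ |

In the uniform chain the last column equals $u_t^2$. Two consequences hold with a margin, and so hold for nearly uniform chains.

First, *if $u_{t\pm1}\in I_{t\pm1}$, then $u_t$ is not an endpoint of $I_t$.*

Second, with the values at the folds prescribed, the map
$$u_t\mapsto\pm(\mu_t+e_tu_{t+1}+e_{t-1}u_{t-1})^{1/2}$$
on the remaining sites preserves the intervals. It contracts the sup norm by a factor $\theta=0.6$, and it does so on a fixed complex neighborhood as well. The remaining sites are therefore analytic functions of the fold values and the coefficients. Changing the problem at distance $n$ from a site changes the value there by $O(\theta^n)$.

We also need linear equations $e_td_{t+1}+e_{t-1}d_{t-1}=v_td_t$ with $4\le|v_t|\le8$. If $d$ vanishes at the left end of a stretch, the ratios $r_t=d_t/d_{t+1}$ satisfy
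$$r_t=\frac{e_t}{v_t-e_{t-1}r_{t-1}}.\tag{B1}$$
Thus $r_t$ has the sign of $v_t$, obeys $0.1<|r_t|<0.27$, and depends exponentially weakly on distant coefficients. The same holds with the direction reversed, and for bounded solutions on a half-line.

### One fold.

Let $\gamma$ be an itinerary with a single fold, at time 0. With $u_0=u$, the only equation left to satisfy is $g(u)=0$, where
$$g(u)=u^2-\mu_0-e_0u_1(u)-e_{-1}u_{-1}(u).$$
Put $a_t=\partial u_t/\partial u$. Then $a_0=1$ and $|a_t|\le0.27^{|t|}$, so
$$\sum_{t\ne0}|a_t|<\tfrac34 .\tag{B2}$$
The Jacobian matrix of (2) is symmetric, and it sends $a$ to a vector supported at time 0. Differentiating (2) and pairing with $a$ therefore gives
$$g''=2\sum_ta_t^3>\tfrac12,\qquad \partial g/\partial\mu_t=-a_t .$$
The function $g$ has one critical point, where $2u=e_0a_1+e_{-1}a_{-1}$. Define the *splitting* $\sigma=-\min g$. Then $\partial\sigma/\partial\mu_t=a_t$.

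In the uniform chain, $\sigma$ increases with $\mu$ at a rate between $\frac14$ and $\frac74$, and it changes sign in $(5.5,6)$:

- At $\mu=6$ and $u=0$, we have $u_{\pm1}^2\le8.9$, so $g(0)<0$.
- At $\mu=5.5$, the critical point has $|u|\le0.27$. Then $|u_{\pm1}|<3$ and $u_{\pm3}>3$, so $u_{\pm2}^2>5.5$. Hence $u_{\pm1}^2>5.5-0.27+2.34=7.57>2.75^2$, and $\min g>0$.

Now take $\mu_t=\mu$ and $e_t=1+(-1)^t\delta$, with $\delta$ small. The splitting vanishes at a unique value $\mu=\mu_\gamma(\delta)$, analytic in $\delta$. If the fold is moved to an odd time, the zero is at $\mu_\gamma(-\delta)$. For the reversed itinerary $\bar\gamma$ with its fold at an odd time, the zero is again at $\mu_\gamma(\delta)$, by the symmetry $t\mapsto1-t$.

### Choice of the itinerary.

Let $\lambda_1$ and $\lambda_4$ be the larger multipliers of the periodic orbits with words $+$ and ${-}{-}{+}{+}$. We claim that $\gamma$ can be chosen so that

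**(i)** $\mu_\gamma(\delta)-\mu_\gamma(-\delta)$ is not identically zero;

**(ii)** $\log\lambda_4/\log\lambda_1$ is irrational in the uniform chain with $\mu=\mu_\gamma(0)$.

Fix the word to the left of the fold. Take two different right words, with solutions $u_t,u'_t$ for the same $u$. Their difference $d_t$ solves the linear equation above with $v_t=u_t+u_t'$ and $d_0=0$. Since $d$ is not identically zero, $d_1\ne0$ for every $u$. The two functions $g$ are therefore strictly ordered, and different right words give different values of $\mu_\gamma(0)$.

Compare in particular the right words
$${-}{+}{+}{+}({-}{-}{+}{+})^n\,{+}^\infty\qquad\text{and}\qquad{-}{+}{+}{+}({-}{-}{+}{+})^\infty,$$
with zeros $\mu^{(n)}(\delta)$ and $\mu^{(\infty)}(\delta)$. At the first site where they differ, $4\le|d_t|\le8$. By (B1), $|d_1|\asymp\lambda_4^{-n}$. Consequently
$$|\mu^{(n)}(\delta)-\mu^{(\infty)}(\delta)|\asymp\lambda_4\bigl(\mu^{(\infty)}(\delta),\delta\bigr)^{-n}.$$
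If every $\mu^{(n)}$ were even in $\delta$, then $\mu^{(\infty)}$ would be even. We would get $\lambda_4(\mu,\delta)=\lambda_4(\mu,-\delta)$ at $\mu=\mu^{(\infty)}(\delta)$.

This is false for small $\delta\ne0$. The period-four orbit has the form $(x,x,y,y)$, with coupling $\alpha=1-\delta$ within each pair and $\beta=1+\delta$ between pairs. Equation (2) gives $x+y=-2\delta$ and $x^2+y^2=2\mu-4\delta$. Its trace is
$$\frac{16x^2y^2-4\alpha^2(x^2+y^2)-8\beta^2xy+\alpha^4+\beta^4}{\alpha^2\beta^2}=16\mu^2+2-32\mu\delta+O(\delta^2).$$

So some right word satisfies (i). All right words that agree with it sufficiently far also satisfy (i), and they give uncountably many values of $\mu_\gamma(0)$.

In the uniform chain the two traces are $2+2\sqrt{1+\mu}$ and $16\mu^2+2$. The ratio in (ii) is analytic for $\mu>0$ and tends to zero as $\mu\to0$. It is therefore non-constant, and rational only on a countable set. This proves the claim.

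Fix such a $\gamma$ and put $\mu_*=\mu_\gamma(0)$. At the critical point for the uniform chain with $\mu=\mu_*$, put $\Gamma=g''/2$ and $\hat a=\sum a_t$. Both are positive, and both are unchanged when $\gamma$ is replaced by $\bar\gamma$.

## Appendix C. The three reductions.

Let the chain with a crossing have period $m$ and coefficients $e'_j,\mu'_j$. We approximate it using a *host* chain of even period $N$, close to the uniform chain at $\mu_*$. The host has $e_t=1+(-1)^t\delta$ and $\mu_{1-t}=\mu_t$, so it belongs to $\mathcal S_{N/2}$.

We use a periodic itinerary with $m$ folds per period, at times $t_j$. Its period is a multiple of $N$. Each fold has a *type*, $\gamma$ or $\bar\gamma$, and a prescribed time modulo $N$. The choices for the three implications of section 5 are these.

1. Take $N=2m$ and $\delta=0$. For $1\le j\le m$, fold $j$ has type $\gamma$ and $t_j\equiv j$.
2. Take $N=2k$, where $m=2k+2$. For $1\le j\le k$, let $t_j\equiv j$, with type $\gamma$ for even $j$ and $\bar\gamma$ for odd $j$. Fold $k+1$ has type $\gamma$ and $t_{k+1}\equiv1$.
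3. Take $N=2$ and $\delta=0$. Fold 1 has type $\gamma$ and $t_1\equiv1$.

In cases 2 and 3, fold $1-j$ has the type opposite to fold $j$, and $t_{1-j}\equiv1-t_j$.

### The couplings.

Between folds $j$ and $j+1$ place the word
$$w_j=\omega\;{+}^{\,l}\,({-}{-}{+}{+})^h\,\chi\;{+}^{\,l+i}\;\omega'.$$
Here $\omega$ consists of the $n$ symbols following the fold in the type of fold $j$. Likewise $\omega'$ consists of the $n$ symbols preceding the fold in the type of fold $j+1$. Also $\chi$ is ${-}$ or ${-}{-}$, and $i$ is 0 or 1.

Write $y_j=u_{t_j}$ and eliminate the other sites. The recurrence becomes
$$g_j^{(n)}(y_{j-1},y_j,y_{j+1})=0 .$$
On a fixed complex neighborhood, $g_j^{(n)}$ is within $O(\theta^n)$ of the one-fold function $g_j(y_j)$ for the given type and time. By the symmetry of the Jacobian,
$$\frac{\partial g_j^{(n)}}{\partial y_{j+1}}=\frac{\partial g_{j+1}^{(n)}}{\partial y_j}=-\epsilon_j,\qquad \epsilon_j=e_{t_j}\prod_{t_j<t<t_{j+1}}r_t,$$
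where $r_t$ is given by (B1) with $v_t=2u_t$.

The sign of $\epsilon_j$ is fixed by the number of minus signs in $w_j$. Choose $\chi$ so that it agrees with the sign of $e'_j$. Take $h$ to be a multiple of $N$, and choose $i$ and the residue of $l$ modulo $N$ to give the required length modulo $N$.

In cases 2 and 3, take $w_{-j}$ to be the reverse of $w_j$. The words $w_0$ and $w_{m/2}$ must then be palindromes, so for them we take $\chi={-}{-}$ and $i=0$. This is compatible with our requirements, since their prescribed lengths are even and the corresponding $e'_j$ are positive. The host and the itinerary are then both symmetric under $t\mapsto t_0+t_1-t$.

The exponential locality in (B1) has two consequences. First, the derivatives of $\log|\epsilon_j|$ are $O(1)$ with respect to the fold values and $O(|w_j|)$ with respect to the host parameters. Second, for the uniform host at $\mu_*$ with the fold values at the critical point,
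$$-\log|\epsilon_j|=b_{j,n}+2l\log\lambda_1+h\log\lambda_4+o(1)\qquad(l,h\to\infty),$$
uniformly in $n$, where $b_{j,n}=O(n)$.

By (ii), the numbers $2l\log\lambda_1+h\log\lambda_4$ have gaps tending to zero at infinity. This remains true with our restrictions on residues and with any fixed lower bound on $l$ and $h$. Put $\rho=e^{-An}$ with $A$ large. We can then choose the words, of length $O(n)$, so that
$$\epsilon_j/\rho\to\Gamma e'_j .\tag{C1}$$

### The splittings.

The equations $\partial g_j^{(n)}/\partial y_j=0$ are an $O(\theta^n)$ perturbation of the uncoupled equations $g_j'=0$. They have a unique periodic solution $c_j$ near the critical points. Put
$$\sigma_j^{(n)}=-g_j^{(n)}(c_{j-1},c_j,c_{j+1}).$$
As a function of the host parameters, this is within $O(\theta^n)$ of the one-fold splitting $\sigma_j$ in the $C^1$ norm. We must solve
$$\sigma_j^{(n)}=\Gamma\rho^2\mu'_j .\tag{C2}$$

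In case 1, the matrix $\partial\sigma_j/\partial\mu_i$, $1\le i,j\le m$, differs from the identity by a matrix whose absolute row sums are less than $\frac34$, by (B2). The implicit function theorem gives a solution within $O(\theta^n)$ of the uniform host.

In case 3, symmetry leaves one equation, which is solved for $\mu$ in the same way.

In case 2, symmetry leaves $k+1$ equations. By our choice of types, $\sigma_1,\dots,\sigma_k$ all vanish when every $\mu_i$ equals $\mu_\gamma(\delta)$. As in case 1, the first $k$ equations determine $\mu_i=\mu_\gamma(\delta)+O(\theta^n)$, continuously in $\delta$. The last equation then reads
$$\kappa(\delta)\bigl(\mu_\gamma(\delta)-\mu_\gamma(-\delta)\bigr)=O(\theta^n),\qquad \tfrac14\le\kappa\le\tfrac74 .$$
By (i), the bracket has a zero of some odd order $p$ at $\delta=0$. So there is a solution with $\delta=O(\theta^{n/p})$.

In every case we obtain a host $X_n$ exponentially close to the uniform one. Since the words have length $O(n)$, (C1) holds for $X_n$ as well.

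### Property (a).

Use the family of hosts $X_n+\Gamma\rho^2s/\hat a$, with $s$ in the interval of the crossing. Its splittings are $\Gamma\rho^2(\mu'_j+s+o(1))$. Put $y_j=c_j+\rho Y_j$. By (C1),
$$\frac{g_j^{(n)}}{\Gamma\rho^2}\to Y_j^2-\mu'_j-s-e'_jY_{j+1}-e'_{j-1}Y_{j-1},$$
uniformly on compact subsets of $\mathbb C^3$.

Since $\epsilon_{-1}\ne0$, the pair $(Y_{-1},Y_0)$ serves as coordinates on the phase plane of the host. Solving successively for $Y_1,\dots,Y_m$ gives (a).

### Property (b).

Take an arc as in (b). Its orbits lie in the intervals $I_t$ for $t\le t_0$, and the periodic orbit at its start lies in their interiors at all times.

Suppose that some orbit of the arc leaves the intervals, and let $t$ be the earliest time at which this happens. Shorten the arc so that it ends at the first point where $u_t$ is an endpoint of $I_t$. For that orbit $u_{t+1}\notin I_{t+1}$, by the first consequence of the table in appendix B. We can therefore shorten the arc again, so that it ends where $u_{t+1}$ first reaches an endpoint, and so on.

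Continue to a time $t$ such that the symbols at $t-2,\dots,t+1$ are all $+$. We obtain an orbit with $u_t=2$ or $4$ and $3.08<u_{t-1}<4$. Up to errors that vanish as $n\to\infty$,
$$u_t=2\ \Rightarrow\ u_{t+1}<-4.58,\qquad u_t=4\ \Rightarrow\ u_{t+1}>6 .$$
The escape radius may be taken as $4.5$, so this orbit escapes, contrary to hypothesis.

Every orbit of the arc therefore follows the itinerary for all time. Put $r=\sup_j|y_j-c_j|$. The function $g_j^{(n)}$ is uniformly convex in $y_j$, while $\epsilon_j=O(\rho)$ and $\sigma_j^{(n)}=O(\rho^2)$. Thus $r^2\le C(\rho r+\rho^2)$, so $r=O(\rho)$. This is (b).

## Appendix D. The return map near a tangency.

Let $K_0\in\mathcal T$. We first note that both branches of the unstable manifold of $O$ contain escaping points. With $w=x-\sqrt K$,
$$w_{t+1}-2w_t+w_{t-1}=2w_t(w_t+2\sqrt K),$$
so the whole branch with $w>0$ escapes. The other branch contains a transverse homoclinic point. By the inclination lemma it accumulates on the first branch, and so it meets the open set $E$.

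Moser's theorem [20] provides area-preserving coordinates near $O$, analytic also in $K$, in which
$$Q(\xi,\zeta)=(\xi/\Lambda,\ \zeta\Lambda),\qquad \Lambda=\Lambda(\xi\zeta,K),\qquad \Lambda(0,K)=\lambda>1 .$$
Some power $Q^q$ takes a neighborhood of a tangency point $(0,\zeta^-)$ to a neighborhood of $(\xi^+,0)$. Both points may be taken close to $O$. With $\eta=\zeta-\zeta^-$, this map is
$$\bar\xi=\xi^++b\eta+O(|\xi|+\eta^2),\qquad \bar\zeta=\sigma-\xi/b+d\eta^2+O(\xi^2+|\xi\eta|+|\eta|^3).$$
The coefficients depend on $K$, with $bd\ne0$ and $\sigma(K_0)=0\ne\sigma'(K_0)$.

Put $\rho=\lambda^{-n}$. Since $\xi\zeta$ is conserved near $O$, a further $n$ steps lead to $(\xi',\zeta')$, where
$$\xi'=\rho\kappa\bar\xi,\qquad \bar\zeta=\rho\kappa\zeta' .$$
Here $\kappa$ is an analytic function of $\bar\xi\zeta'$, equal to $1+O(n\rho)$ on a fixed complex domain. Let $\kappa^*$ be its value at $\xi^+\zeta^-$, and put
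$$\xi^*=\rho\kappa^*\xi^+,\qquad \sigma^*=\sigma-\xi^*/b-\rho\kappa^*\zeta^- .$$
The return map $f=Q^{n+q}$ then satisfies
$$\xi'-\xi^*=\rho(\kappa\bar\xi-\kappa^*\xi^+),\tag{D1}$$
$$\rho(\kappa\zeta'-\kappa^*\zeta^-)=\sigma^*-(\xi-\xi^*)/b+d\eta^2+O(\xi^2+|\xi\eta|+|\eta|^3).\tag{D2}$$

### Property (a).

Since $d\sigma^*/dK$ is close to $\sigma'(K_0)$, the equation $\sigma^*=-\rho^2M/d$ defines $K=K_0+O(\rho)$ continuously for $M$ in any fixed interval. Put
$$\xi=\xi^*+\rho^2bX/d,\qquad \eta=\rho Y/d .$$
Then $\kappa-\kappa^*=O(n\rho^2)$, and (D1) and (D2) converge on complex compact sets to
$$X'=Y+k_1,\qquad Y'=Y^2+k_2Y+k_3-M-X,$$
for some constants $k_i$. A translation turns this into (1), with $\mu=M+\text{const}$. This gives (a).

### Property (b).

Let $\Pi$ be the rectangle $|\xi|\le2\rho|\xi^+|$, $|\eta|\le\eta_*$, with $\eta_*$ small and fixed.

Take escaping points $(0,\zeta_\pm)$ on the two unstable branches. Short horizontal segments through them escape for all $K$ near $K_0$. For large $l$, their $l$th preimages cross the strip $|\xi|\le2|\xi^+|$ at heights close to $\lambda^{-l}\zeta_\pm$. Fix $l$ so that these heights are much smaller than $|d|\eta_*^2$.

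Consider an arc in $\Pi$ from a point with $\eta=O(\rho)$ to a point with $|\eta|=\eta_*$. On its image under $Q^q$, the value of $|\bar\zeta|$ runs from $O(\rho)$ to at least $|d|\eta_*^2/2$. For large $n$ this image crosses one of the two escaping curves. So the arc contains an escaping point.

Now take an arc as in (b). If one of its images lies in $\Pi$, the next can leave $\Pi$ only through $|\eta|=\eta_*$, because $|\xi'|=\rho\kappa|\bar\xi|<2\rho|\xi^+|$. We have just excluded this. Every orbit of the arc therefore stays in $\Pi$ at all returns.

Let $r$ be the supremum of $|\eta|$ along such an orbit. Equation (D1) gives $|\xi-\xi^*|\le C\rho(\rho+r)$. Equation (D2) then gives $|d|r^2/2\le C\rho(\rho+r)$. Hence $r=O(\rho)$ and $\xi-\xi^*=O(\rho^2)$, which is (b).
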